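# Higher Order Dehn Surgery Equivalence of Three-Manifolds

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold with fundamental group $G$, and let $G=G_1\supset G_2\supset\cdots$ be the lower central series. Fix $k\ge2$. A $\pm1/q$ Dehn surgery on a knot whose class lies in $G_k$ leaves $G/G_k$ unchanged. Cochran, Gerges and Orr [CGO] call two manifolds *$k$-surgery equivalent* if a finite sequence of such surgeries leads from one to the other. Which invariants decide this relation? Can it be read from a surgery diagram? Which changes in the gluing map of a Heegaard splitting produce it?

For $k=2$, their main theorem says that first homology, the linking form and the triple cup products form a complete invariant. They also show that the relation is realized by regluing by the Johnson subgroup [CGO; 3.1, 3.18].

For larger $k$ they reduce the problem to the fundamental class in $H_3(G/G_k)$. Using work of Igusa and Orr [IO], they then describe one equivalence class, that of $\#^mS^1\times S^2$, by Massey products and Milnor invariants [CGO; 6.1, 6.10]. They leave the general case open, citing the indeterminacy of Massey products and the lack of information about $H_3$ of nilpotent groups. The latter obstacle is recorded again in Massuyeau's survey [Ms2], which also shows that regluing by the $(2k-2)$-nd term of the Johnson filtration preserves the $k$-surgery class.

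We answer the three questions for every $k$ and all closed oriented 3-manifolds. Write $N_k(X)=\pi_1X/(\pi_1X)_k$, and let $[M]^k\in H_3(N_k(M))$ be the image of the fundamental class. Three definitions are needed.

**Definition 1.1** (Levine [L1], [L3]). Let $V$ be a handlebody. The *Lagrangian subgroup* $\mathcal L_n(V)$, $n\ge1$, consists of the orientation-preserving diffeomorphisms of $\partial V$ which carry each meridian of $V$ into $(\pi_1V)_{n+1}$ and act as the identity on $\ker(H_1(\partial V)\to H_1(V))$.

**Definition 1.2.** A *based link* is an ordered, oriented, integrally framed link in a homology 3-sphere, with disjoint arcs joining its components to a base point. In the exterior of this graph, each framing curve is a well-defined word in the meridians modulo any term of the lower central series. The degree $j$ coefficients of the Magnus expansions of these words are the *Milnor invariants of length $j+1$*. As for string links [HL], they are integers without indeterminacy. Those of length 2 form the linking matrix.

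**Definition 1.3.** Let $\Gamma$ be a group with augmentation ideal $I\subset\mathbf Z\Gamma$. Let $E_1,E_2,E_3$ be $\Gamma$-modules, let $\alpha_i\in H^1(\Gamma;E_i)$, and let $\tau$ be an invariant trilinear form on $E_1\times E_2\times E_3$ with values in an abelian group $R$. We call $\tau(\alpha_1\cup\alpha_2\cup\alpha_3)\in H^3(\Gamma;R)$ a *twisted triple product of weight at most $w$* if $\tau$ vanishes on $I^aE_1\times I^bE_2\times I^cE_3$ whenever $a+b+c>w-3$. When $\Gamma=N_k(M)$, its *value on $M$* is its value on $[M]^k$. Weight 3 gives the ordinary triple cup products.

Our main result, in brief, is the following.

**Theorem 3.1.** *Each of the following is equivalent to $k$-surgery equivalence of $M_0$ and $M_1$.*

- *They have Heegaard splittings whose gluing maps differ by an element of $\mathcal L_{2k-2}$.*
- *They are surgeries on based links with the same Milnor invariants of length less than $2k$.*
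- *Some isomorphism $N_k(M_1)\to N_k(M_0)$ preserves the values of all twisted triple products of finite weight.*

If the lower central factors of $N_k(M_0)$ are torsion-free, products of weight at most $2k-1$ suffice (3.2). All these bounds are sharp (3.4). Here are some further results.

**Corollary 3.3.** *$k$-surgery equivalence preserves $G/G_{2k-1}$, and the values of $x_0\cup\langle x_1,\dots,x_j\rangle$ for Massey products of length $j\le2k-2$.*

**Theorem 5.1.** *For all closed oriented 3-manifolds, rational $k$-surgery equivalence is classified by $G/G_k^{\mathbf Q}$ and its twisted triple products of weight at most $3k-3$.*

**Theorem 6.1.** *In the presence of torsion no fixed bound on the weight suffices, even for $k=3$, and even if twisted linking forms of bounded length are added.*

The sections are:

§2. Preliminaries

§3. $k$-Surgery Equivalence of Closed 3-Manifolds

§4. Proofs of Theorems 3.1 and 3.2

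§5. Rational $k$-Surgery Equivalence

§6. The Effect of Torsion

## §2. Preliminaries

Here we show that a $k$-surgery equivalence can be confined to one side of a splitting surface, and that it preserves about twice as much of the lower central series as the definition suggests. The letter $F$ denotes a free group of finite rank. We often use that finitely generated nilpotent groups are Hopfian. Two known results are basic.

**Theorem 2.1** [CGO; 2.2, 6.1]. *$k$-surgery equivalence is an equivalence relation. It holds between $M_0$ and $M_1$ if and only if some isomorphism $N_k(M_1)\to N_k(M_0)$ carries $[M_1]^k$ to $[M_0]^k$.*

**Theorem 2.2** [IO], [CGO; 6.14]. *The map $H_3(F/F_{2k-1})\to H_3(F/F_k)$ is zero.*

**Proposition 2.3.** *If $M_0$ and $M_1$ are $k$-surgery equivalent, then $N_{2k-1}(M_0)\cong N_{2k-1}(M_1)$.*

**Proof of 2.3.** Use 2.1 to identify both groups $N_k(M_i)$ with $\Gamma$ and both fundamental classes with $\mu\in H_3(\Gamma)$. Let $G=\pi_1M_0$ and $B=G_k/G_{2k-1}$. Then $B$ is abelian, and is a $\Gamma$-module with $I^{k-1}B=0$. Let $e\in H^2(\Gamma;B)$ be the class of the extension $G/G_{2k-1}\to\Gamma$.

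For a group $\pi$ mapping onto $\Gamma$ we have $H_1(\pi;B)=\ker(I_\pi\otimes_\pi B\to B)$. This depends only on $\mathbf Z\pi/I_\pi^k$, hence only on $\pi/\pi_k$. So $H_1(M_i;B)\to H_1(\Gamma;B)$ is an isomorphism. By Poincaré duality, $e$ pulls back to zero on $M_i$ exactly when $e\cap\mu=0$.

The class $e$ vanishes on $M_0$, and therefore also on $M_1$. Thus $\pi_1M_1\to\Gamma$ lifts to a homomorphism $N_{2k-1}(M_1)\to N_{2k-1}(M_0)$. It is onto because it is onto on $H_1$. Symmetry and the Hopf property finish the proof. ∎

Let $\Sigma$ be a closed, connected, oriented surface of genus $g$. A *homology handlebody over $\Sigma$* is a compact oriented 3-manifold $X$ with the homology of a wedge of $g$ circles, together with an identification $\partial X=\Sigma$. By Stallings' theorem [St], loops forming a basis of $H_1(X)$ identify $N_m(X)$ with $F/F_m$ for every $m$. By duality $H_1(\Sigma)\to H_1(X)$ is onto, so $\pi_1\Sigma\to N_m(X)$ is onto. Put
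$$K_n(X)=\ker\big(\pi_1\Sigma\to N_{n+1}(X)\big),$$
and write $X\equiv_nX'$ if $K_n(X)=K_n(X')$. Van Kampen's theorem gives $N_{n+1}(X\cup-X')=\pi_1\Sigma/K_n(X)K_n(X')$. Hence, with $F$ of rank $g$,
$$X\equiv_nX'\iff N_{n+1}(X\cup-X')\cong F/F_{n+1}.\tag{1}$$

**Lemma 2.4.** *Suppose $X_0\equiv_nX_1$, and let $M_i=X_i\cup_\Sigma H$ with $H$ a handlebody. Then $N_{n+1}(M_0)$ and $N_{n+1}(M_1)$ are the same quotient of $\pi_1\Sigma/K_n(X_0)\cong F/F_{n+1}$. The difference $[M_0]^{n+1}-[M_1]^{n+1}$ is the image of $[X_0\cup-X_1]^{n+1}\in H_3(F/F_{n+1})$.*

**Proof of 2.4.** Glue $X_0$, $X_1$ and $H$ along one copy of $\Sigma$ to form a space $T$. By van Kampen's theorem both inclusions $M_i\subset T$ induce isomorphisms on $N_{n+1}$. In $H_3(T)$ we have $[M_0]-[M_1]=[X_0\cup-X_1]$. ∎

The next statement has antecedents for links in [IO] and for homology cylinders in [KM].

**Proposition 2.5.** *Let $M_0=X_0\cup_\Sigma H$, where $X_0$ is a homology handlebody and $H$ is a handlebody. Then $M_1$ is $k$-surgery equivalent to $M_0$ if and only if $M_1\cong X_1\cup_\Sigma H$ for some $X_1\equiv_{2k-2}X_0$.*

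**Proof of 2.5.** Sufficiency follows from 2.4, 2.2 and 2.1, since the map from $F/F_{2k-1}$ to $N_k(M_0)$ factors through $F/F_k$.

For necessity it is enough to treat one surgery, on a knot $\gamma\in(\pi_1M_0)_k$. Push $\gamma$ into $X_0$. The map $\pi_1X_0\to\pi_1M_0$ is onto, so it carries $(\pi_1X_0)_k$ onto $(\pi_1M_0)_k$. Its kernel is normally generated by the meridians of $H$. Sliding $\gamma$ across meridian discs of $H$ is an isotopy in $M_0$, and by such slides we can arrange that $\gamma\in(\pi_1X_0)_k$.

The surgery now turns $X_0$ into a homology handlebody $X_1$. Moreover $X_0\cup-X_1$ is $k$-surgery equivalent to the double $X_0\cup-X_0$. By 2.3 and (1), $X_1\equiv_{2k-2}X_0$. ∎

## §3. $k$-Surgery Equivalence of Closed 3-Manifolds

In this section we state the characterization and discuss consequences and examples. The proofs of 3.1 and 3.2 occupy §4.

**Theorem 3.1.** *Let $k\ge2$, and let $M_0$, $M_1$ be closed, connected, oriented 3-manifolds. These conditions are equivalent.*

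A) *$M_0$ and $M_1$ are $k$-surgery equivalent.*

B) *There are Heegaard splittings $M_0=H_1\cup_fH_2$ and $M_1=H_1\cup_{\psi\circ f}H_2$ with $\psi\in\mathcal L_{2k-2}(H_1)$.*

C) *$M_0$ and $M_1$ are obtained by surgery on based links with the same number of components and the same Milnor invariants of length less than $2k$.*

D) *There is an isomorphism $N_k(M_1)\to N_k(M_0)$ under which every twisted triple product of finite weight has the same value on $M_0$ and $M_1$.*

*When they hold, the link for $M_0$ in* C *may be prescribed. The splitting of $M_0$ in* B *may be taken to be a stabilization of any prescribed splitting.*

**Theorem 3.2.** *Let $\Gamma=N_k(M_0)$. In* D *it suffices to use products of weight at most some number $w$ depending only on $\Gamma$.*

a) *If all the groups $\Gamma_j/\Gamma_{j+1}$ are torsion-free, one may take $w=2k-1$.*

b) *If $\Gamma$ is torsion-free, one may take $w=3k-3$.*

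c) *For every $\Gamma$, the products of weight at most $2k-1$ determine the $k$-surgery class up to finitely many possibilities.*

Levine showed that $\mathcal L_2$ is the product of the Johnson subgroup with a group of maps extending over the handlebody [L3]. So for $k=2$, A⇔B is the Heegaard characterization in [CGO; 3.18].

In general the Johnson filtration cannot replace the Lagrangian one. The Poincaré sphere is $k$-surgery equivalent to $S^3$ for all $k$, but Pitsch and Riba [PR] proved that it does not arise from $S^3$ by regluing by the fifth Johnson subgroup.

Taking the prescribed link in C to be a 0-framed unlink gives a description of the class of $\#^mS^1\times S^2$ by vanishing Milnor invariants, as in [CGO; 6.10].

The next corollary doubles the range of the invariance statement in [CGO; 6.8] and removes its vanishing hypothesis.

**Corollary 3.3.** *If $M_0$ and $M_1$ are $k$-surgery equivalent, there is an isomorphism $N_{2k-1}(M_1)\cong N_{2k-1}(M_0)$ with the following property. Use it to identify first cohomology with coefficients in a commutative ring $R$. Then for $2\le j\le2k-2$ and one-dimensional classes $x_0,\dots,x_j$, the set*
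$$\big\langle x_0\cup\langle x_1,\dots,x_j\rangle,[M_i]\big\rangle\subset R$$
*is the same for $i=0$ and $i=1$. An undefined Massey product is understood to be empty.*

**Proof of 3.3.** By 2.5 and 2.4 the two groups are one quotient $Q$ of $F/F_{2k-1}$, and the fundamental classes differ by a class from $H_3(F/F_{2k-1})$.

Let $U$ be the group of unipotent upper triangular matrices of size $j+1$ over $R$, and let $e$ be the class of the central extension $R\to U\to\bar U$. By Dwyer [Dw], the elements of the Massey product are, up to fixed signs, the classes $\rho^*e$. Here $\rho$ runs over the homomorphisms $\pi_1M_i\to\bar U$ with superdiagonal $x_1,\dots,x_j$.

Each $\rho$ factors through $Q$. Its composite with $F/F_{2k-1}\to Q$ lifts to $U$, because $U$ has class at most $2k-2$. So $x_0\cup\rho^*e$ vanishes on the difference of the fundamental classes. ∎

**Example 3.4** (the bounds are sharp). For each $m\ge3$ there is a 0-framed link in $S^3$ whose first nonzero Milnor invariant has length $m$ [Mi]. Let $Y_m$ be the result of surgery on it, and let $S$ be the sum of copies of $S^1\times S^2$ with the same homology. Then $N_{m-1}(Y_m)\cong N_{m-1}(S)$, but $N_m(Y_m)\not\cong N_m(S)$.

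By 2.3, $Y_{2k-1}$ is not $k$-surgery equivalent to $S$. Yet its link has the Milnor invariants of the unlink through length $2k-2$. By 4.1 below it arises from $S$ by regluing by $\mathcal L_{2k-3}$. By 4.2(iv), applied to $F/F_{2k-2}$, its twisted triple products of weight at most $2k-2$ vanish, as do those of $S$. So the bounds in B, C and 3.2a cannot be lowered.

On the other hand, $Y_{2k}$ is $k$-surgery equivalent to $S$ and has a different $N_{2k}$. So, by 2.4, the bounds in B and C cannot be raised, and $N_{2k-1}$ cannot be replaced by $N_{2k}$ in 3.3.

**Example 3.5** (constant coefficients are not enough). Let $M=S^3/Q_8$. Then $N_3(M)=Q_8$, and $[M]^3$ generates $H_3(Q_8)=\mathbf Z/8$. Every automorphism of $Q_8$ is conjugation by a unit quaternion, and so fixes $[M]^3$. Hence $M$ and $-M$ are not 3-surgery equivalent.

However, $H_1(M)$ has exponent 2. The linking form and all the numbers $\langle x_0\cup\langle x_1,\dots,x_j\rangle,[M]\rangle$, of every length, are therefore unchanged when the orientation is reversed.

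## §4. Proofs of Theorems 3.1 and 3.2

**A⇔C.** The exterior of a based link is a homology handlebody over a standard surface. The standard generators $a_i,b_i$ of the surface group are the meridians and framing curves. The surgered manifold is obtained by attaching a handlebody with meridians $b_i$.

The subgroup $K_n$ determines, and is determined by, the expressions for the $b_i$ as words in the $a_i$ modulo $F_{n+1}$. So two exteriors satisfy $X_0\equiv_nX_1$ exactly when the Milnor invariants agree through length $n+1$.

Furthermore, if $X_0$ is such an exterior and $X_1\equiv_nX_0$ with $n\ge1$, then $X_1$ is one too. Indeed, attaching a handlebody with meridians $a_i$ again yields a homology sphere. Every $M_0$ is surgery on some based link, so the equivalence follows from 2.5. ∎

**B⇒A.** For a diffeomorphism $\psi$ of $\Sigma$, let $X^\psi$ denote $X$ with its boundary identification precomposed with $\psi$. For a handlebody $V$, the Hopf property and duality show that $\psi\in\mathcal L_n(V)$ if and only if $V^\psi\equiv_nV$ and $\psi$ induces the identity on $H_1(V)$. Now apply 2.5. ∎

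**A⇒B.** Proposition 2.5 supplies only a homology handlebody. Drilling tunnels turns it into a handlebody, but may destroy the congruence $\equiv_n$. We show that the congruence can be restored.

Let $V$ be a handlebody over $\Sigma$. Write $V=V_r\cup_{\Sigma_r}P_r$, where the compression body $P_r$ is a collar of $\Sigma$ together with neighborhoods of $r$ small standard boundary-parallel arcs. Thus $V_r$ is a handlebody. Let $m_1,\dots,m_r\subset\Sigma_r$ be the meridians of the arcs, and let $l_1,\dots,l_r$ be the dual curves which bound discs in $V_r$. Let $\mathcal G_r$ be the group of diffeomorphisms of $\Sigma_r$ which extend over $P_r$ by the identity on $\Sigma$.

For $X$ over $\Sigma_r$ put $\hat X=X\cup P_r$. We allow two *moves* on $X$:

- replacing $X$ by $X^\psi$ with $\psi\in\mathcal G_r$;
- stabilizing, that is, drilling out the $(r+1)$-st standard arc.

The moves preserve $\hat X$ rel $\Sigma$, and they take handlebodies to handlebodies.

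**Theorem 4.1.** *Let $n\ge1$. Let $X$ be a homology handlebody over $\Sigma_r$ such that $\hat X$ is a homology handlebody with $\hat X\equiv_nV$. Then finitely many moves change $X$ into some $X'\equiv_nV_{r'}$.*

To see that 4.1 gives A⇒B, take any Heegaard splitting $M_0=V\cup H$ and put $n=2k-2$. By 2.5, $M_1=X_1\cup H$ with $X_1\equiv_nV$. Drill arcs from $X_1$ to obtain a handlebody $X$ with $\hat X=X_1$. By 4.1 we may assume $X\equiv_nV_r$.

Write $X=V_r^\psi$. Every automorphism of $H_1(V_r)$ is induced by an orientation-preserving diffeomorphism of $V_r$, so we may choose $\psi\in\mathcal L_n(V_r)$. Then B holds with $H_1=V_r$ and $H_2=P_r\cup H$.

We prove 4.1 by correcting the gluing one degree at a time, as Levine does for the standard splitting of $S^3$ in [L3]. We first recall his obstruction.

Let $A=H_1(V)$, let $L$ be the free Lie ring on $A$, and put
$$D_n(A)=\ker(A\otimes L_{n+1}\to L_{n+2}).$$
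Choose standard generators $a_i,b_i$ of $\pi_1\Sigma$ with the $b_i$ meridians of $V$. If $X\equiv_nV$, the $a_i$ identify $N_m(X)$ with $F/F_m$, and $b_i$ defines an element $\bar b_i\in F_{n+1}/F_{n+2}=L_{n+1}$. Put
$$\delta(X)=\sum a_i\otimes\bar b_i .$$
The surface relation shows that $\delta(X)\in D_n(A)$. Also $\delta(X)=0$ if and only if $X\equiv_{n+1}V$.

The two maps $\pi_1\Sigma\to F/F_{n+2}$ defined by $X$ and $V$ differ by a homomorphism $H_1(\Sigma)\to L_{n+1}$, and $\delta(X)$ is its restriction to $\langle b_i\rangle\cong A^*$. It follows that
$$\delta(X^\psi)=\delta(X)+\delta(V^\psi)\quad\text{for }\psi\in\mathcal L_n(V),\tag{2}$$
and that $\delta(X^\alpha)=\alpha_*^{-1}\delta(X)$ if $\alpha$ extends over $V$.

Consider a vertex-oriented unitrivalent tree $t$ with $n+2$ leaves labelled by elements of $A$. Let $\eta(t)\in D_n(A)$ be the sum, over the leaves, of the label tensored with the bracket obtained by rooting $t$ at that leaf. For a bracket $u$, let $(u,u)$ be two copies of its tree joined at their roots. Let $\Sigma^\circ$ be $\Sigma$ minus a disc. We use three known facts.

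(F1) $D_n(A)$ is generated by the $\eta(t)$ and, when $n=2j-2$, the elements $\frac12\eta(u,u)$ with $u$ a bracket of length $j$. All labels may be taken from a basis. See [L2] and [KM; §1.4].

(F2) Surgery on a tree clasper in a collar $\Sigma^\circ\times[0,1]\subset V$, of shape $t$ and with leaves representing the labels, gives $Y\equiv_nV$ with $\delta(Y)=\pm\eta(t)$. Surgery on a tree clasper does not change the ambient manifold if some 0-framed leaf bounds a disc missing the rest of the clasper. See [H], [GL], [L1].

(F3) Let $j\ge2$ and $n=2j-2$. Suppose a knot in this collar has class in $(\pi_1\Sigma^\circ)_j$, with leading term projecting to $u\in L_j$. Then $\pm1$ surgery on it gives $Y\equiv_nV$ with $\delta(Y)=\pm\frac12\eta(u,u)$. See [KM; Theorem B].

The references for (F2) and (F3) compute the Johnson invariant of the surgered collar. Up to sign, $\delta(Y)$ is its projection from $D_n(H_1\Sigma)$ to $D_n(A)$.

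**Proof of 4.1.** Put $A_r=H_1(V_r)=A\oplus\langle m_1,\dots,m_r\rangle$. Let $\Lambda_r$ be the group of automorphisms of $A_r$ which preserve $\langle m_1,\dots,m_r\rangle$ and induce the identity on the quotient $A$.

*Every element of $\Lambda_r$ is induced by an element of $\mathcal G_r$ which also extends over $V_r$.* Turning the $e$-th arc over gives $m_e\mapsto-m_e$. For the other generators, let $b$ be one of the curves $b_i$ or $l_f$ with $f\ne e$, and let $c$ be a band sum of $b$ and $m_e$. Consider the product of Dehn twists $T_cT_b^{-1}T_{m_e}^{-1}$, the familiar eyeglass twist. It extends over both sides of $\Sigma_r$. Indeed, on each side one of $b,m_e$ bounds a disc and the other cobounds an annulus with $c$. It induces $a_i\mapsto a_i\pm m_e$ or $m_f\mapsto m_f\pm m_e$. These maps generate $\Lambda_r$.

We now induct on $n$, for all handlebodies $V$ at once.

Let $n=1$. The classes $a_i,m_e$ form a basis of $H_1(X)$. The expressions for the dual classes $b_i,l_e$ in this basis form a symmetric matrix. Its $(a,a)$ block is zero because $\hat X\equiv_1V$. The maps
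$$T_{m_e},\qquad T_{m_e+m_f},\qquad T_{a_i+m_e}T_{a_i}^{-1},$$
where a sum denotes a band sum, are twists along discs or annuli in $P_r$. So they lie in $\mathcal G_r$. Up to sign they add the symmetric tensors $m_e^{\otimes2}$, $(m_e+m_f)^{\otimes2}$ and $(a_i+m_e)^{\otimes2}-a_i^{\otimes2}$ to the matrix. We can therefore make it zero.

Assume the theorem for $n$. Define
$$\Delta_r=\{\delta(V_r^\psi):\ \psi\in\mathcal G_r,\ V_r^\psi\equiv_nV_r\}\subset D_n(A_r).$$
Such a $\psi$ induces an element of $\Lambda_r$. By the preliminary observation we may take $\psi\in\mathcal G_r\cap\mathcal L_n(V_r)$ without changing $V_r^\psi$. Hence $\Delta_r$ is a subgroup, by (2), and it is $\Lambda_r$-invariant. Stabilization preserves $\delta$, so $\Delta_r\subset\Delta_{r+1}$. Put $\Delta=\bigcup_r\Delta_r$.

*Step 1. $\Delta$ is closed under each substitution $m_e\mapsto0$.*

Let $d\in\Delta_r\subset A_r^{\otimes(n+2)}$ and $e\le r$. For $S\subset\{r+1,\dots,r+n+3\}$, let $d_S$ be the result of substituting $\sum_{f\in S}m_f$ for $m_e$ in $d$. If $S\neq\emptyset$, this substitution is the restriction of an element of $\Lambda_{r+n+3}$, so $d_S\in\Delta$. Each monomial of degree $n+2$ omits one of the $n+3$ new letters. Therefore $\sum_S(-1)^{|S|}d_S=0$, and $d_\emptyset\in\Delta$.

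*Step 2. If $Y\equiv_nV_r$ and $\hat Y\cong V$ rel $\Sigma$, then $\delta(Y)\in\Delta$.*

Drill $s$ arcs from $Y$ to obtain a handlebody $Y'$. Apply the inductive hypothesis with $V_r$ in place of $V$. After moves which may increase $s$, we have $Y'\equiv_nV_{r+s}$, and filling the last $s$ tunnels of $Y'$ still gives $Y$.

Now $Y'\cup P_{r+s}$ is a Heegaard splitting of the handlebody $V$. By the Reidemeister–Singer theorem for manifolds with boundary, after further stabilization it is isotopic rel $\Sigma$ to $V_{r+s}\cup P_{r+s}$. This says that $Y'\cong V_{r+s}^\psi$ with $\psi\in\mathcal G_{r+s}$. Hence $\delta(Y')\in\Delta$.

The inclusion $Y'\subset Y$ shows that $\delta(Y)$ is obtained from $\delta(Y')$ by setting $m_{r+1},\dots,m_{r+s}$ equal to zero. Apply Step 1.

*Step 3. $\Delta$ contains the kernel of $D_n(A_r)\to D_n(A)$.*

Use the basis $a_i,m_e$ in (F1). The generators there are homogeneous in each letter, so the kernel is generated by those in which some $m_e$ occurs. We realize each of these by a manifold $Y$ as in Step 2.

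For $\eta(t)$, use (F2) in $V_r$, taking one leaf to be a copy of $m_e$ lying closer to $\Sigma_r$ than the rest of the clasper. In $V$ this leaf bounds a disc missing the rest, so $\hat Y\cong V$.

For $\frac12\eta(u,u)$, take a knot in the collar of $\Sigma_r^\circ$ representing the group commutator corresponding to $u$. It is null-homotopic in $V$, since $m_e$ is. So crossing changes make it an unknot in $V$. The complement of this collar in $V$ is a regular neighborhood of the union of $\Sigma$ and a graph. By general position, the arcs guiding the crossing changes may therefore be taken inside the collar. The homotopy class of the knot in the collar is then unchanged, and (F3) gives the required $Y$.

*Step 4. The inductive step.*

Suppose $\hat X\equiv_{n+1}V$. By induction we may assume $X\equiv_nV_r$. The image of $\delta(X)$ in $D_n(A)$ is $\delta(\hat X)=0$, so $\delta(X)\in\Delta$ by Step 3. After stabilizing, choose $\psi\in\mathcal G_r\cap\mathcal L_n(V_r)$ with $\delta(V_r^\psi)=-\delta(X)$. By (2), $X^\psi\equiv_{n+1}V_r$. ∎

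**A⇔D and Theorem 3.2.** By 2.1, these follow from the next theorem with $c=k-1$. For a group $\Gamma$, let $Z^w\subset H_3(\Gamma)$ be the subgroup on which all twisted triple products of weight less than $w$ vanish.

**Theorem 4.2.** *Let $\Gamma$ be a finitely generated group with $\Gamma_{c+1}=1$, where $c\ge1$.*

(i) *$Z^{2c+2}$ is finite, and $Z^w=0$ for large $w$.*

(ii) *If $\Gamma$ is torsion-free, then $Z^{3c+1}=0$.*

(iii) *If all $\Gamma_j/\Gamma_{j+1}$ are torsion-free, then $Z^{2c+2}=0$.*

(iv) *If $\Gamma=F/F_{c+1}$, then $Z^{c+2}=H_3(\Gamma)$.*

For free nilpotent groups this range of weights is due to Igusa and Orr [IO], and Nosaka [Ns] describes cocycles by Massey products. We need three lemmas.

Identify the normalized bar complex with $C_m=I^{\otimes m}$, by $[g_1|\cdots|g_m]=(g_1-1)\otimes\cdots\otimes(g_m-1)$. Filter it by letting $\mathrm{Fil}^wC_m$ be the sum of the $I^{i_1}\otimes\cdots\otimes I^{i_m}$ with $\sum i_j\ge w$.

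**Lemma 4.3.** *$Z^w$ consists of the classes represented by cycles in $\mathrm{Fil}^wC_3$.*

**Proof of 4.3.** A 1-cocycle with values in $E$ is the same as a module map $I\to E$. The universal one is the Berstein cocycle $g\mapsto g-1$, whose cube is
$$\Theta[a|b|c]=(a-1)\otimes a(b-1)\otimes ab(c-1).$$
Let $W=I^{\otimes3}/\mathrm{Fil}^w$, with the diagonal action. By Definition 1.3, $Z^w$ is the kernel of the map $H_3(\Gamma)\to W_\Gamma$ induced by $\Theta$.

We claim that $\Theta$ induces an additive automorphism of $W$. For $E=I$ or $E=I\otimes I$, consider the endomorphism $(a-1)\otimes v\mapsto(a-1)\otimes av$ of $I\otimes E$. It equals $1+\epsilon$, where $\epsilon$ applies the reduced coproduct $a-1\mapsto(a-1)\otimes(a-1)$ and lets the second factor act on $v$. The reduced coproduct sends $I^m$ into the sum of the $I^i\otimes I^j$ with $i,j\ge1$ and $i+j\ge m$. So $\epsilon$ preserves the total filtration and raises that of $E$. Thus $\Theta$ is a composite of two unipotent operators on $W$, which proves the claim.

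The cocycle identity reads $\Theta\partial[a|b|c|d]=(1-a)\Theta[b|c|d]$. Hence $\Theta$ carries the image of $\partial C_4$ in $W$ onto $IW$. It therefore induces an isomorphism $C_3/(\partial C_4+\mathrm{Fil}^w)\cong W_\Gamma$. ∎

**Lemma 4.4.** *For finitely generated nilpotent $\Gamma$ we have $\bigcap_wZ^w=0$.*

**Proof of 4.4.** A nonzero element of the finitely generated group $H_3(\Gamma)$ is detected by some $\omega\in H^3(\Gamma;\mathbf Z/p^r)$. A finitely generated nilpotent group has the same cohomology with $\mathbf Z/p$ coefficients as its pro-$p$ completion (see [Lo]). The five lemma extends this to $\mathbf Z/p^r$.

So $\omega$ comes from a normalized cocycle on a finite $p$-group quotient $Q$. For large $m$ we have $I_Q^m\subset p^rI_Q$, and then this cocycle vanishes on $\mathrm{Fil}^{3m}C_3$. ∎

The third lemma uses the "fission" of trees introduced by Massuyeau [Ms1] for free nilpotent Lie algebras.

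**Lemma 4.5.** *Let $\mathfrak g=\mathfrak g_1\oplus\cdots\oplus\mathfrak g_c$ be a graded Lie algebra over $\mathbf Z$ or $\mathbf Q$, generated by $\mathfrak g_1$. In every weight $w\ge2c+2$, the Chevalley–Eilenberg boundary $\Lambda^4\mathfrak g\to\Lambda^3\mathfrak g$ is onto.*

**Proof of 4.5.** Let $t$ be a tree with $w$ leaves labelled from $\mathfrak g_1$. At each trivalent vertex, the three branches define brackets $u_1,u_2,u_3$ in cyclic order. Let $\Phi(t)\in\Lambda^3\mathfrak g/\partial\Lambda^4\mathfrak g$ be the sum of $u_1\wedge u_2\wedge u_3$ over all these vertices.

The map $\Phi$ respects antisymmetry. In an IHX relation with outer branches $u_1,\dots,u_4$, the contributions of vertices inside the branches cancel by the Jacobi identity. The six central vertices contribute $\pm\partial(u_1\wedge u_2\wedge u_3\wedge u_4)$. So $\Phi$ respects IHX.

Modulo these relations every tree is an integral combination of caterpillars, that is, trees whose trivalent vertices lie on one path. A caterpillar with $w\ge2c+2$ leaves has an edge with at least $c+1$ leaves on each side. Every vertex then has a branch of weight greater than $c$. Hence $\Phi=0$.

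Now let $u_1,u_2,u_3$ be brackets of weights at most $c$ and total weight $w$, and join them at a vertex to form $t$. Every other vertex of $t$ has a branch of weight at least $w-c>c$. So $u_1\wedge u_2\wedge u_3=\Phi(t)=0$ modulo boundaries. Such products span the weight $w$ part of $\Lambda^3\mathfrak g$. ∎

**Proof of 4.2.** Suppose first that $\Gamma$ is torsion-free. Let $\Gamma^{(j)}$ be the subgroup of elements having a nonzero power in $\Gamma_j$, and put $\mathfrak g=\bigoplus_{j\le c}\Gamma^{(j)}/\Gamma^{(j+1)}$. This Lie ring is free as an abelian group.

Let $J^w\subset\mathbf Z\Gamma$ be spanned by the products $\prod(h_i-1)$ with $h_i\in\Gamma^{(j_i)}$ and $\sum j_i\ge w$. Then $I^w\subset J^w\subset I^{\lceil w/c\rceil}$ and $J^w\otimes\mathbf Q=I^w\otimes\mathbf Q$.

The natural map $U(\mathfrak g)\to\mathrm{gr}_J\mathbf Z\Gamma$ is onto. It is a rational isomorphism by Quillen's theorem that $\mathrm{gr}_I\mathbf Q\Gamma\cong U(\mathrm{gr}\,\Gamma\otimes\mathbf Q)$ [Q]. Its source is torsion-free by the Poincaré–Birkhoff–Witt theorem, so it is an isomorphism.

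Filter the bar complex using $J$. The associated graded complex is the bar complex of $U(\mathfrak g)$, which has the same homology as $\Lambda^*\mathfrak g$. If $H_3(\mathfrak g)$ vanishes in weight $w$, every 3-cycle of filtration $w$ is therefore homologous to one of filtration $w+1$.

Since $\Lambda^3\mathfrak g$ is zero in weights above $3c$, a class in $Z^{3c+1}$ has representatives of arbitrarily high filtration. It is zero by 4.3 and 4.4. This is (ii).

In case (iii) we have $\Gamma^{(j)}=\Gamma_j$ and $J^w=I^w$, and $\mathfrak g$ is generated by $\mathfrak g_1$. By 4.5 the same argument then applies from weight $2c+2$ on.

In case (iv), the groups $\Lambda^2\mathfrak g$, $\Lambda^3\mathfrak g$ and $\Lambda^4\mathfrak g$ agree with those of the free Lie ring in weights at most $c+1$. So $H_3(\mathfrak g)$ vanishes in these weights, and every class lies in $Z^{c+2}$.

For (i), let $\Gamma$ be arbitrary. Dividing by its finite torsion subgroup induces an isomorphism on rational homology, so $Z^{3c+1}$ is finite by (ii). Quillen's theorem and 4.5 over $\mathbf Q$ show, as above, that $Z^w/Z^{w+1}$ is torsion for $w\ge2c+2$. Hence $Z^{2c+2}$ is finite. By 4.4, $Z^w=0$ for large $w$. ∎

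This completes the proofs of 3.1 and 3.2.

## §5. Rational $k$-Surgery Equivalence

Let $G_k^{\mathbf Q}$ be the subgroup of elements having a nonzero power in $G_k$. *Rational $k$-surgery equivalence* is generated by non-longitudinal surgeries on knots in $G^{\mathbf Q}_k$. For $k=2$ it is classified by the triple cup product form [CGO; 5.1]. Here is the extension to all $k$.

**Theorem 5.1.** *Let $M_0$, $M_1$ be closed, connected, oriented 3-manifolds with fundamental groups $G$, $G'$. These conditions are equivalent.*

QA) *$M_0$ and $M_1$ are rationally $k$-surgery equivalent.*

QB) *There is an isomorphism $G'/(G')^{\mathbf Q}_k\to G/G^{\mathbf Q}_k$ under which every twisted triple product of weight at most $3k-3$ takes the same value on the two fundamental classes.*

**Proof of 5.1.** By [CGO; 6.3], QA holds exactly when some such isomorphism matches the fundamental classes in $H_3(G/G^{\mathbf Q}_k;\mathbf Z)$. The group $G/G_k^{\mathbf Q}$ is torsion-free of class less than $k$, so 4.2(ii) applies. ∎

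The manifolds $Y_{2k-1}$ of 3.4 show that weight at least $2k-1$ is needed. We do not know whether $3k-3$ is optimal for $k\ge3$.

## §6. The Effect of Torsion

For $k=2$ the linking form takes care of torsion, and weight 3 then suffices. One might hope that linking forms with local coefficients do the same for larger $k$.

Let $0\to C\to E\to B\to0$ be an exact sequence of $\Gamma$-modules with $I^\ell E=0$, and let $\partial$ be its connecting map. Let $\beta\in H^1(\Gamma;B)$ and $\alpha\in H^1(\Gamma;\mathrm{Hom}(C,\mathbf Q/\mathbf Z))$. We call $\langle\alpha\cup\partial\beta,[M]^k\rangle\in\mathbf Q/\mathbf Z$ a *twisted linking number of length at most $\ell$*. The sequence $\mathbf Z\to\mathbf Q\to\mathbf Q/\mathbf Z$ gives the usual linking form.

**Theorem 6.1.** *For every $\ell$ there are rational homology spheres $M_0$, $M_1$ which are not 3-surgery equivalent, and an isomorphism $N_3(M_1)\cong N_3(M_0)$ which preserves all twisted triple products of weight at most $\ell$ and all twisted linking numbers of length at most $\ell$.*

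**Proof of 6.1.** Let $N=F/F_3$, with twelve generators $x_i,u_i,v_i,w_i$ for $i\in\mathbf Z/3$. Let $p>\max(\ell,5)$ be a prime, to be taken large. Let $\Gamma$ be the quotient of $N$ by the $p$-th powers of the generators. It has exponent $p$. In these and similar groups, $\sigma$ denotes the automorphism inverting every generator. For $h\in\Gamma$ put
$$[h]=\sum_{j\in\mathbf Z/p}[h|h^j|h]\in H_3(\Gamma).$$
This is the class of $L(p,1)$, suitably oriented, with the core of a Heegaard solid torus sent to $h$. Inversion acts trivially on $H_3(\mathbf Z/p)$, so $[h^{-1}]=[h]$.

*Step 1. The invariants in the theorem take equal values on $[h]$ and $[hz]$ for $z\in\Gamma_2$.*

Expanding $h^p=1$ in powers of $h-1$ gives $pI\subset I^p$ and $\sum_jh^j\equiv p \bmod I^{p-1}$. So $[h]$ has filtration $p+1$, and by 4.3 twisted triple products of weight at most $p$ vanish on it.

Represent $\alpha,\beta$ by cocycles and lift $\beta$ to a cochain $\tilde\beta$ with values in $E$. Then
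$$\sum_j\partial\beta(h^j,h)=\sum_jh^j\tilde\beta(h)=p\tilde\beta(h).$$
This element of $C$ is invariant, since $pIE=0$. The linking number of $[h]$ is thus $\alpha(h)\big(p\tilde\beta(h)\big)$.

Since $\beta$ is a homomorphism modulo $IB$, we have $\tilde\beta(hz)-\tilde\beta(h)\in IE+C$. So replacing $h$ by $hz$ changes $p\tilde\beta(h)$ by an element of $pC$. This has no effect, because $p\alpha(g)=\alpha(g^p)=0$ for all $g$. Finally, for invariant $y\in C$ the function $g\mapsto\alpha(g)(y)$ is a homomorphism, so it agrees on $h$ and $hz$.

*Step 2. Construction of $M_0$ and $M_1$.*

Let $\lambda=\sum_s[s]$, summed over the twelve generators. We use the same symbol for a class in $H_3(N)$ and its image in $H_3(\Gamma)$. We claim that for every $\nu\in H_3(N)$ there is a manifold $M$ with $N_3(M)=\Gamma$ and $[M]^3=\lambda+\nu$.

By Orr's realization theorem ([O]; see the proof of [CGO; 6.12]), there is a closed $Y$ with $N_3(Y)=N$ and $[Y]^3=\nu$. Write $Y=X\cup-V$, where $V$ is a handlebody whose cores represent the generators. By duality $X$ is a homology handlebody, and $X\equiv_2V$ by (1). Choose $H$ so that $V\cup H$ is the sum of twelve lens spaces representing $\lambda$. By 2.4, $M=X\cup H$ works.

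We next choose $\nu$. Let $N'$ and $N''$ be the free nilpotent groups of class 2 on $x,u,v,w$ and on $u,v,w$ respectively. Let $q:N'\to\langle x\rangle\times N''$ make $x$ central. For three commuting elements, $a\times b\times c$ denotes the class of the corresponding 3-torus.

Consider 0-surgery on the four-component link obtained by Bing doubling one Borromean ring. Label it so that the longitude of the $x$-component is $[u,[v,w]]^{\pm1}$ modulo $F_4$. Under $q$, the component of its fundamental class in $x\times H_2(N'')$ is given by the capped Seifert surface of the $x$-component. By Hopf's formula this component is $\pm x\times u\times[v,w]$.

Subtracting the component in $H_3(N'')$ and adjusting the sign, we obtain $\nu'\in H_3(N')$ with $q_*\nu'=x\times u\times[v,w]$. Then $\nu'+\sigma\nu'$ is $\sigma$-invariant and
$$q_*(\nu'+\sigma\nu')=2\,x\times u\times[v,w].\tag{3}$$
Let $\nu\in H_3(N)$ be the sum of its images under the three maps $(x,u,v,w)\mapsto(x_i,u_i,v_i,w_i)$.

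Let $\phi$ be the automorphism of $N$, and of $\Gamma$, which sends $x_1$ to $x_1[x_2,x_3]$ and fixes the other generators. Put
$$\mu_0=\lambda+\nu,\qquad\mu_1=\phi\lambda+\nu=\phi(\lambda+\phi^{-1}\nu).$$
By the claim, these are realized by rational homology spheres $M_0$ and $M_1$. Their difference is $[x_1[x_2,x_3]]-[x_1]$. By Step 1 they have the same invariants.

*Step 3. No automorphism of $\Gamma$ carries $\mu_1$ to $\mu_0$.*

Suppose one does. Since $\sigma\mu_0=\mu_0$, some conjugate $\sigma'$ of $\sigma$ fixes $\mu_1$. Both involutions induce $-1$ on $H_1(\Gamma)$. So $\sigma\sigma'$ is trivial on $H_1(\Gamma)$ and has order dividing $p$. Hence $\sigma$ and $\sigma'$ are conjugate by a power of $\sigma\sigma'$. We obtain an automorphism $\chi$, with $\chi(s)=s\,\theta(s)$ and $\theta(s)\in\Gamma_2$ for each generator $s$, such that
$$(1-\sigma)\chi\mu_1=0.\tag{4}$$
Lift $\chi$ to an automorphism of $N$ of the same form. Let $n_i$ be the exponent of $[x_{i+1},x_{i+2}]$ in $\theta(x_i)$. We evaluate two kinds of cohomology class on (4).

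Fix $i$, and let $\bar N$ be the quotient of $N$ obtained by killing all generators except
$$(y_1,\dots,y_5)=(u_i,v_i,w_i,x_{i+1},x_{i+2}).$$
On its rational Lie algebra let $e_a$ and $e_{a,b}$ be dual to $y_a$ and $[y_a,y_b]$. Since $de_{a,b}=-e_a\wedge e_b$, the form
$$\omega=\sum_{a\in\mathbf Z/5}e_a\wedge e_{a+1,a+2}\wedge e_{a+3,a+4}$$
is closed: the ten terms of $d\omega$ cancel in pairs. It defines a rational cohomology class on the nilmanifold $K(\bar N,1)$, and $\sigma^*\omega=-\omega$.

Follow the three maps $N'\to N$ by $\chi$ and the projection to $\bar N$. The $i$-th composite sends $x$ to the central element $\theta(x_i)$. The other two have abelian image. All three factor through $q$, and the latter two kill $[v,w]$. By (3),
$$\omega(\chi\nu)=2\,\omega\big(\theta(x_i)\times u_i\theta(u_i)\times[v_i,w_i]\big)=\pm2n_i.$$

By 4.2(iii) and the proof of 4.3, $H_3(N)$ embeds in the finitely generated group $T(N)=(I^{\otimes3}/\mathrm{Fil}^6)_N$. Extend $\omega$ to a homomorphism $T(N)\to\mathbf Q$. These three extensions, one for each $i$, do not involve $p$. So we may assume that $p$ divides none of their denominators.

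Since $s^p-1\equiv(s-1)^p\bmod p$, we have $T(N)\otimes\mathbf Z/p=T(\Gamma)\otimes\mathbf Z/p$. Thus $\omega$ modulo $p$ extends to $H_3(\Gamma)$ as a twisted triple product of weight at most 5. It vanishes on every $[h]$ by Step 1. Applied to (4), it gives $4n_i\equiv0$. So
$$n_1\equiv n_2\equiv n_3\equiv0\pmod p.\tag{5}$$

For the second class, let $\mathfrak n=\mathbf Z^3\oplus\Lambda^2\mathbf Z^3$ be the free Lie ring of class 2 on $x_1,x_2,x_3$. Write its elements as $a=a_1+a_2$. For odd $m$, the product $a\cdot b=a+b+\frac12[a,b]$ makes $\mathfrak n/m$ a group. Killing the $u_i,v_i,w_i$ maps $\Gamma$ onto $\mathfrak n/p$.

Let $E$ be $\mathfrak n/p$ with the adjoint action. Direct substitution shows that $\alpha(a)=a_1+2a_2$ is a cocycle with values in $E$, and that
$$(a,b)\mapsto a_1\wedge b_2+a_2\wedge b_1\in\Lambda^3(\mathbf Z/p)^3=\mathbf Z/p$$
is an invariant pairing on $E$. Let $e\in H^2(\mathfrak n/p;E)$ be the class of the extension $\mathfrak n/p^2\to\mathfrak n/p$. The pairing turns $\alpha\cup e$ into a class $\kappa\in H^3(\Gamma;\mathbf Z/p)$.

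The map $N\to\mathfrak n/p$ lifts to $\mathfrak n/p^2$, so $\kappa$ vanishes on the image of $H_3(N)$. The sum $\sum_je(h^j,h)$ is the $p$-th power of a lift of $h$, and so equals $h\in E$. Therefore
$$\kappa([h])=(h_1+2h_2,\ h_1+h_2)=3\,h_1\wedge h_2 ,$$
which changes sign under $\sigma$. Applying $\kappa$ to (4) gives
$$6(1+n_1+n_2+n_3)\equiv0\pmod p,$$
contradicting (5). By 2.1, $M_0$ and $M_1$ are not 3-surgery equivalent. ∎

The manifolds of 6.1 are nevertheless separated by conditions B and C of Theorem 3.1, whose bounds do not depend on torsion.
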